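\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}

\title{A Sharp Liouville Theorem for M\"obius Invariant Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an integral condition on $f$ that is necessary and sufficient for all entire solutions of a M\"obius invariant elliptic equation $f(\lambda(A))=1$ to be standard bubbles. In dimension two the classification covers all continuous viscosity solutions. In higher dimensions it covers $C^{1,1}$ solutions, and continuous ones under a further condition on $f$. Some further condition is needed: in every odd dimension $n\ge7$ we construct a Lipschitz entire solution that is not a bubble. This disproves a conjecture of Li and Nguyen.
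\end{abstract}

\maketitle

\section{Introduction}

For $n\ge3$, Caffarelli, Gidas and Spruck \cite{CGS} showed that every positive entire solution of $-\Delta u=u^{\frac{n+2}{n-2}}$ is a standard bubble. The planar equation $-\Delta u=e^u$ behaves differently. It has entire solutions that depend on one variable, and the classification of Chen and Li \cite{CL} requires $\int e^u<\infty$.

Both equations belong to one family. For $n\ge2$ and a positive function $v$, put
\[
A[v]=v\nabla^2v-\tfrac12|\nabla v|^2I .
\]
For $n\ge3$ and $v=u^{-2/(n-2)}$ this is the conformal Hessian of \cite{LL1}. For $n=2$ and $v=e^{-u/2}$, the matrix $2A[v]$ is the $A^u$ of \cite{LLL}. Let $\lambda(A)$ be the vector of eigenvalues of $A$, in decreasing order. If $\phi$ is a M\"obius transformation with conformal factor $|\phi'|$ and $v^\phi=(v\circ\phi)/|\phi'|$, then $\lambda(A[v^\phi])=\lambda(A[v])\circ\phi$. We study
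\begin{equation}\label{eq}
f(\lambda(A[v]))=1,\qquad v>0\quad\text{in }\R^n .
\end{equation}
The bubbles are the functions
\begin{equation}\label{bubble}
v(x)=a+b|x-\bar x|^2,\qquad\text{for which }A[v]=2ab\,I .
\end{equation}

Write $\one=(1,\dots,1)$, $\Gamma_n=\{\lambda:\lambda_i>0\text{ for all }i\}$ and $\Gamma_1=\{\lambda:\sum\lambda_i>0\}$. The following assumptions are in force throughout.
\begin{itemize}
\item $\Gamma\subset\R^n$ is open and symmetric, and $\Gamma+\Gamma_n\subset\Gamma$.
\item $f\in C^{0,1}_{\rm loc}(\Gamma)$ is symmetric, and on each compact subset of $\Gamma$ the derivatives $\partial_if$ are a.e.\ bounded below by a positive constant.
\item The set $U=\{\lambda\in\Gamma:f(\lambda)>1\}$ does not contain $0$.
\end{itemize}
We do not assume that $\Gamma$ is a cone, or that $f$ is concave or homogeneous.

A positive upper semicontinuous $v$ is a \emph{subsolution} if $\lambda(A[\varphi](x))\in\overline U$ whenever $\varphi\in C^2$ touches $v$ from above at $x$. A positive lower semicontinuous $v$ is a \emph{supersolution} if $\lambda(A[\varphi](x))\notin U$ whenever $\varphi$ touches $v$ from below at $x$. A \emph{viscosity solution} is both. (The two names are interchanged when $u$ is the unknown.) For viscosity solutions we assume, as in \cite{LNW}, that
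\begin{equation}\label{C}\tag{C}
\{\lambda\in\Gamma:f(\lambda)\ge1\}\text{ is closed in }\R^n .
\end{equation}
This holds if $f\in C^0(\overline\Gamma)$ vanishes on $\partial\Gamma$, and it gives $\partial U=\{f=1\}$.

\medskip

For $n\ge3$ and convex cones $\Gamma\subset\Gamma_1$, Li and Li \cite{LL1,LL2} proved that $C^2$ solutions of \eqref{eq} are bubbles; the $\sigma_2$ equation in $\R^4$ had been treated by Chang, Gursky and Yang \cite{CGY}. Li, Lu and Lu \cite{LLL} proved the same for $n=2$ and convex cones $\Gamma\subsetneq\Gamma_1$. Chu, Li and Li \cite{CLL} extended both results to $C^{1,1}$ solutions and to all cones with $(1,-1,\dots,-1)\notin\overline\Gamma$. They showed that on every other cone the conclusion fails for \emph{some} $f$, and they announced an extension to certain sets that are not cones. This leaves open for which $f$ the conclusion holds.

A second question concerns regularity. Li and Nguyen \cite{LN} conjectured that every continuous viscosity solution of \eqref{eq} is a bubble, provided that $n\ge3$ and
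\begin{equation}\label{LNhyp}
\begin{gathered}
\Gamma\text{ is a convex cone},\quad\Gamma_n\subset\Gamma\subset\Gamma_1,\quad f\in C^1(\Gamma)\cap C^0(\overline\Gamma),\\
f>0\text{ and }\partial_if>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma .
\end{gathered}
\end{equation}
They proved this for locally uniform limits of $C^2$ solutions on expanding balls. Li, Nguyen and Wang \cite{LNW} did so for limits of $C^{1,1}$ solutions.

\medskip

The first question is decided by the function
\[
\psi(t)=\inf\{s:(s,-t,\dots,-t)\in\overline U\}\in[0,\infty],\qquad t>0,
\]
which is nondecreasing, through the following condition of Keller--Osserman type \cite{K,O}:
\begin{equation}\label{KO}\tag{KO}
\int_1^\infty t^{-3/2}\exp\Big(\int_1^t\frac{ds}{s+\psi(s)}\Big)dt<\infty .
\end{equation}
In the plane we answer both questions completely.

\begin{theo}\label{plane}
Let $n=2$. Assume \eqref{C}, and that $f(c,c)=1$ for some $c>0$. The following are equivalent.
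\begin{enumerate}
\item[(i)] Condition \eqref{KO} holds.
\item[(ii)] Every continuous viscosity solution of \eqref{eq} has the form \eqref{bubble} with $a,b>0$ and $2ab=c$.
\item[(iii)] No $C^2$ solution of \eqref{eq} depends on $x_1$ alone.
\end{enumerate}
\end{theo}

In general dimensions we also use the condition that comparable positive eigenvalues carry comparable weights: for some $\Lambda\ge1$, almost everywhere in some neighborhood of $\{f=1\}$,
\begin{equation}\label{H}\tag{H}
\partial_if\le\Lambda\,\partial_jf\qquad\text{whenever }0<\lambda_i<2\lambda_j<4\lambda_i .
\end{equation}

\begin{theo}\label{main}
Let $n\ge2$ and assume \eqref{KO}. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $v$ is a $C^2$ solution of \eqref{eq}.
\item[(b)] \eqref{C} holds and $v$ is a $C^{1,1}_{\rm loc}$ viscosity solution of \eqref{eq}.
\item[(c)] \eqref{C} and \eqref{H} hold and $v$ is a continuous viscosity solution of \eqref{eq}.
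\end{enumerate}
Then $v$ has the form \eqref{bubble} with $a>0$, $b\ge0$ and $f(2ab\one)=1$.
\end{theo}

\begin{theo}\label{sharp}
Let $n\ge2$. Assume \eqref{C}, and that $f(c\one)=1$ for some $c>0$. If \eqref{KO} fails, then \eqref{eq} has a nonconstant $C^2$ solution depending on $x_1$ alone.
\end{theo}

For $n=2$, \eqref{H} follows from \eqref{C}, because $\{f=1\}$ meets the sector $\{0\le\lambda_1\le2\lambda_2\le4\lambda_1\}$ in a compact subset of $\Gamma$. So Theorem \ref{plane} is a consequence of Theorems \ref{main} and \ref{sharp}.

\begin{rema}
If $\Gamma$ is a cone and $(1,-1,\dots,-1)\notin\overline\Gamma$, then $\psi(t)\ge\mu t$ for some $\mu>1$, and \eqref{KO} holds. Hence case (a) contains the classifications of $C^2$ solutions of \eqref{eq} in \cite{LL2,LLL,CLL}. No condition on the cone alone can replace \eqref{KO}. For $n=2$, $\Gamma=\Gamma_1$ and $\beta>0$, let
\[
f(\lambda)=\lambda_1+\lambda_2-\frac{\beta|\lambda_1-\lambda_2|}{\ln(e^{2\beta}+|\lambda_1-\lambda_2|)} .
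\]
Then $\psi(t)=t+2\beta t/\ln t+O(t/\ln^2t)$, so the Liouville theorem holds exactly when $\beta>2$.
\end{rema}

\begin{rema}
Condition \eqref{H} holds for uniformly elliptic $f$. It also holds for the elementary symmetric functions $f=\sigma_k$ on their cones $\Gamma_k$. Indeed, write $\sigma_k=s_0+(\lambda_i+\lambda_j)s_1+\lambda_i\lambda_js_2$, with $s_0,s_1,s_2$ independent of $\lambda_i,\lambda_j$. Then $s_2\ge0$ on $\Gamma_k$, and $s_0s_2\le\frac{k-1}ks_1^2$ by Newton's inequality. So $\partial_if\,\partial_jf=s_1^2+s_2(\sigma_k-s_0)\ge s_1^2/k$. Since $\lambda_i\partial_if-\lambda_j\partial_jf=(\lambda_i-\lambda_j)s_1$, we may take $\Lambda=k+4$.
\end{rema}

Thus the conjecture of Li and Nguyen is true under \eqref{H}. In general it is false.

\begin{theo}\label{counter}
Let $n\ge7$ be odd and $\Gamma=\Gamma_1$. There is a symmetric $f$ satisfying \eqref{LNhyp} for which \eqref{eq} has a locally Lipschitz viscosity solution that is not of class $C^1$.
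\end{theo}

We have not been able to decide the remaining dimensions.

\begin{ques}
Without \eqref{H}, does the conjecture hold for $3\le n\le6$, or for even $n\ge8$?
\end{ques}

We prove Theorem \ref{main} by the method of moving spheres \cite{LZ,LL2}. The usual argument needs a strong comparison principle and a Hopf lemma, which \cite{LNW} provides when one of the two solutions is $C^{1,1}$. We avoid this need by moving all spheres of a given hyperbolic radius at once. The resulting inequality is a modulus of continuity, to which we apply two-point maximum principles in the manner of Ishii and Lions \cite{IL} and Andrews and Clutterbuck \cite{AC}.

The solution in Theorem \ref{counter} is constant on an isoparametric family of Cartan and Nomizu \cite{No}. Nadirashvili and Vl\u adu\c t \cite{NV} earlier used an isoparametric cubic to construct singular solutions of conformal Hessian equations in a ball.

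Section \ref{asym} treats the point at infinity, and Section \ref{maxp} contains the maximum principles. Theorem \ref{main} is proved in Section \ref{liou}, and Theorems \ref{sharp} and \ref{counter} in Section \ref{exam}. Three algebraic lemmas are collected in Appendix \ref{app}.

\section{Asymptotic behavior}\label{asym}

In this section \eqref{KO} holds and $v$ is a continuous subsolution in $\R^n$. The next proposition extends the monotonicity estimate at infinity in \cite{LLL}.

\begin{prop}\label{growth}
For all $z\in\R^n$ and $r>0$,
\[
\frac{v(x)}{|x-z|^2}\le\frac1{r^2}\max_{\partial B_r(z)}v\qquad\text{if }|x-z|\ge r .
\]
In particular $\alpha:=\limsup_{|x|\to\infty}v(x)/|x|^2$ is finite.
\end{prop}

\begin{proof}
The function $1/(t+\psi)$ is monotone and at most $1/t$. So there is a continuous $\kappa>1/(t+\psi)$ on $(0,\infty)$ with $\kappa\ge1/t$ near $0$ and $\int_1^\infty(\kappa-1/(t+\psi))<\infty$. Put $V(t)=\exp\int_1^t\kappa$. By \eqref{KO}, $R(t)=\int_t^\infty s^{-3/2}V(s)\,ds$ is finite. Replacing $V$ by $VR^{-1/2}$ increases $V'/V$ and keeps this integral finite, so we may assume $V(\infty)=\infty$.

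Then $T=V^{-1}$ is an increasing $C^1$ diffeomorphism of $(0,\infty)$, and
\[
wT'(w)<T(w)+\psi(T(w)),\qquad\int_1^\infty T(w)^{-1/2}dw<\infty .
\]
The second property follows by integrating $\int t^{-1/2}dV$ by parts. For $a>0$ let
\[
h_a(w)=\int_1^w\frac{ds}{\sqrt{s^2+2T(s/a)}} .
\]
This function is increasing and bounded above, and $h_a(w)\to\ln w$ as $a\to\infty$.

Take $z=0$. The function $h_a(v(x)/|x|)-\ln|x|$ tends to $-\infty$ at infinity. Suppose that its maximum over $\{|x|\ge r\}$ is attained at an interior point. There $v$ is touched from above by $\varphi=|x|\,W(\ln|x|+\mathrm{const})$, where $W=h_a^{-1}$. The eigenvalues of $A[\varphi]$ are
\[
\big(W(W''-W)-t,\,-t,\dots,-t\big),\qquad t=\tfrac12(W'^2-W^2)=T(W/a).
\]
Since $W(W''-W)=\frac WaT'(\frac Wa)<t+\psi(t)$, this vector is not in $\overline U$, a contradiction. So the maximum is attained on $\{|x|=r\}$. Now let $a\to\infty$.
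\end{proof}

Let $\iota_{z,r}(x)=z+r^2(x-z)/|x-z|^2$ and
\[
v_{z,r}(x)=\frac{|x-z|^2}{r^2}\,v(\iota_{z,r}x)\quad(x\ne z),\qquad v_{z,r}(z)=\alpha r^2 .
\]
This function is upper semicontinuous. The following argument, which excludes a conical singularity, is that of Caffarelli, Li and Nirenberg \cite{CLN}; see also \cite{CLL}.

\begin{lemm}\label{remov}
If $\alpha>0$, then $v_{z,r}$ is a subsolution in all of $\R^n$.
\end{lemm}

\begin{proof}
Take $z=0$, $r=1$ and $w=v_{0,1}$. Only the origin needs attention. Let $\varphi$ touch $w$ from above at $0$, strictly without loss of generality. For small $p\in\R^n$, the function $w-\varphi-p\cdot y$ attains its maximum over a fixed small ball at some $y_p$, and $y_p\to0$ and $w(y_p)\to\alpha$ as $p\to0$. If $y_p\ne0$ along a sequence $p\to0$, then $\lambda(A[\varphi](0))\in\overline U$ in the limit.

Otherwise $w(y)\le\alpha+\nabla\varphi(0)\cdot y-\ep|y|$ near $0$, for some $\ep>0$. Put $x_0=-\nabla\varphi(0)/(2\alpha)$. For large $x$ and $y=x/|x|^2$ we obtain
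\[
\frac{v(x)}{|x-x_0|^2}=\frac{w(y)}{1-2x_0\cdot y+|x_0|^2|y|^2}<\alpha .
\]
This contradicts Proposition \ref{growth} on large spheres centered at $x_0$.
\end{proof}

\section{Maximum principles}\label{maxp}

In this section and the next, $v$ is as in Theorem \ref{main}. We use the following form of \cite[Theorem 3.2]{CIL}.

\medskip\noindent{\bf Theorem A.} {\it Let $u_1$ be upper semicontinuous, $u_2$ lower semicontinuous, and $\Phi\in C^2$. Suppose that $u_1(x)-u_2(y)-\Phi(x,y)$ has a local maximum at $(\bar x,\bar y)$. For each $\ep>0$ there are limiting jets $(\nabla_x\Phi,X)\in\bar J^{2,+}u_1(\bar x)$ and $(-\nabla_y\Phi,Y)\in\bar J^{2,-}u_2(\bar y)$ such that, for all $\xi,\eta$,}
\[
\<X\xi,\xi\>-\<Y\eta,\eta\>\le\nabla^2\Phi\big((\xi,\eta),(\xi,\eta)\big)+\ep(|\xi|^2+|\eta|^2).
\]

Since $\overline U$ and $\R^n\setminus U$ are closed, the viscosity inequalities hold for limiting jets. If $u_2\in C^2$, then $Y\le\nabla^2u_2(\bar y)$.

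\subsection{A two-point inequality}

Let $\B$ be the unit ball and $\varrho=\frac12(1-|x|^2)$. Let $d(x,y)$ be the distance in the hyperbolic metric $\varrho^{-2}dx^2$, and put $u=\ln(v/\varrho)$. In this metric, $A[v]$ is represented by
\[
e^{2u}\big(\nabla^2u+du\otimes du-\tfrac12(|\nabla u|^2+1)I\big).
\]
Since $|\nabla\ln\varrho|\le1$,
\begin{equation}\label{bdry}
|u(x)-u(y)|\le d(x,y)+|\ln v(x)-\ln v(y)| .
\end{equation}
Also $|x-y|\le C\varrho(x)d(x,y)$ when $d(x,y)\le1$.

Suppose that $u(x)-u(y)-\omega(d(x,y))$ has a local maximum at a pair with $d=d(x,y)>0$, where $\omega$ is $C^2$ near $d$. Set
\[
s=u(x)-u(y),\quad k=\omega'(d),\quad\ell=-\omega''(d),\quad t=\tanh\tfrac d2,\quad m=\tfrac12(k^2-1).
\]
Take an orthonormal frame parallel along the geodesic from $y$ to $x$, with $e_1$ its unit tangent, and write $\xi=(\xi_1,\xi')$. The Hessian of the distance at $(x,y)$ is $\frac12(t|\xi'+\eta'|^2+t^{-1}|\xi'-\eta'|^2)$. Theorem A, applied in normal coordinates, gives for each $\ep>0$ symmetric matrices $P,Q$ with
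\begin{gather}
e^{2u(x)}\lambda(P)\in\overline U,\qquad e^{2u(y)}\lambda(Q)\notin U,\label{PQ}\\
\<P\xi,\xi\>-\<Q\eta,\eta\>\le\mathcal B(\xi,\eta)+\ep(|\xi|^2+|\eta|^2),\label{two}
\end{gather}
where
\begin{align*}
\mathcal B(\xi,\eta)={}&\tfrac k2\big(t|\xi'+\eta'|^2+t^{-1}|\xi'-\eta'|^2\big)-(m+1)(|\xi'|^2-|\eta'|^2)\\
&-\ell(\xi_1-\eta_1)^2+m(\xi_1^2-\eta_1^2).
\end{align*}

\subsection{Lipschitz regularity}

\begin{lemm}\label{noloc}
In case {\rm(c)} there are $s_0,C_0>0$, depending only on $n$ and $\Lambda$, such that no local maximum as above satisfies
\[
k\ge4,\qquad kd\le s\le s_0,\qquad\ell\ge C_0ks/d .
\]
\end{lemm}

\begin{proof}
Put $\delta=1/(10n\Lambda)$ and $s_0=\delta/2$, and let $C_0\ge1$ be large. Suppose that such a maximum exists. Then $d/4\le t\le d/2$, $kt\le s/2$ and $\ell\ge C_0k^2$.

Take $\ep$ small in terms of $k,\ell,s,d$, and let $p=\lambda(P)$, $q=\lambda(Q)$ and $q'=e^{-2s}q$. With $U'=e^{-2u(x)}U$, \eqref{PQ} says that $p\in\overline{U'}$ and $q'\notin U'$. Define
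\[
\mu_-=\frac{k^3t}{9s},\qquad\mu_+=\frac{2ks}t .
\]
Then $\mu_-\le\mu_+$ and $m^2/\mu_-\le2\mu_+$.

\emph{Step 1: $q_i'>p_i$ unless $\mu_-<p_i<\mu_+$.} For $\xi=(1+\tau)\zeta$ and $\eta=(1-\tau)(-\zeta_1,\zeta')$,
\begin{equation}\label{Btau}
\mathcal B=\frac2t(\tau-kt)(k\tau-t)|\zeta'|^2+4(m\tau-\ell)\zeta_1^2 .
\end{equation}
If $\tau=kt/2$, then $\mathcal B\le-\frac7{16}k^3t|\zeta|^2$. By \eqref{two} and the min-max principle,
\[
q_i'\ge\vartheta\,(p_i+\tfrac13k^3t),\qquad\vartheta=e^{-2s}\Big(\frac{1+\tau}{1-\tau}\Big)^2\in[e^{-2s},1].
\]
As $e^{2s}<1+3s$, this gives $q_i'>p_i$ when $p_i\le\mu_-$.

If $\tau=s$, then $\mathcal B\le2ks^2t^{-1}|\zeta|^2$, so $(1-s)^2q_i\ge(1+s)^2p_i-3ks^2/t$. When $p_i\ge\mu_+$ the right side exceeds $p_i$. Since $1-s\le e^{-s}$, again $q'_i>p_i$.

\emph{Step 2: for $\mu_-\le\mu\le2^{n+1}\mu_+$,}
\begin{equation}\label{count}
\#\{i:q_i'>(1-2\delta)\mu\}\ge\#\{i:p_i\ge\mu\}+1 .
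\end{equation}
Consider the form $\mathcal B-\mu|\xi|^2+(1-\delta)\mu|\eta|^2$ on the subspace $(1+t)\eta'=(1-t)\xi'$, which has dimension $n+1$. Its part in $(\xi',\eta')$ is negative definite, by \eqref{Btau} with $\tau=t$. With $\zeta_1=\xi_1-\eta_1$, the remaining part is
\[
-(\ell-m+\mu)\zeta_1^2+2(m-\mu)\zeta_1\eta_1-\delta\mu\eta_1^2 .
\]
This is negative definite if $(\ell-m)\delta>m^2/\mu+\mu$, which holds for large $C_0$. Definiteness persists, uniformly in $\mu$, after adding $\ep(|\xi|^2+|\eta|^2)$.

Let $E$ and $F$ be the spectral subspaces $\{P\ge\mu\}$ and $\{Q\le(1-\delta)\mu\}$. By \eqref{two}, the perturbed form is nonnegative on $E\times F$. Hence $\dim E+\dim F\le n-1$. Since $e^{-2s}(1-\delta)\ge1-2\delta$, \eqref{count} follows.

\emph{Step 3.} Choose $\mu^*\in\{\mu_+,2\mu_+,\dots,2^n\mu_+\}$ so that no $p_i$ lies in $[\mu^*,2\mu^*)$. Let $p_j\ge\dots\ge p_l$ be the eigenvalues in $(\mu_-,\mu^*)$. There is at least one, since otherwise $q'\in U'$ by Step 1. By \eqref{count}, $l<n$ and
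\[
q_j'>1.8\,\mu^*,\qquad q_{i+1}'>(1-2\delta)p_i\quad(j\le i\le l).
\]
Starting from $p$, do the following for $i=l,l-1,\dots,j$. First raise coordinate $l+1$ to $p_i$, if it is smaller. Then lower coordinate $i$ by $2\delta p_i$ while raising coordinate $l+1$ by $2\Lambda\delta p_i$.

During this move, coordinate $l+1$ stays in $[p_i,1.2p_i]$ and coordinate $i$ in $[0.9p_i,p_i]$. By Lemma \ref{exch} the vector stays in $\overline{U'}$. After a permutation, each coordinate of the final vector is less than the corresponding coordinate of $q'$. So $q'\in U'$, a contradiction.
\end{proof}

\begin{prop}\label{lip}
The solution $v$ is locally Lipschitz.
\end{prop}

\begin{proof}
Only case (c) needs proof, and by M\"obius invariance it suffices to work in $\B$. Let $s_1=\min(s_0,1/(4C_0))$. By \eqref{bdry} there is $d_0\in(0,\frac19]$ such that $|u(x)-u(y)|\le s_1$ when $d(x,y)\le d_0$.

Let $d_1\le d_0$, and let $\omega$ be concave on $[0,d_1]$ with $\omega(0)=0$, $\omega'\ge4$ and $\omega(d_1)\ge s_1$. If $u(x)-u(y)-\omega(d)$ has a positive supremum over $\{d\le d_1\}$, then by \eqref{bdry} it is attained. At the maximum we have $0<d<d_1$ and $kd\le s\le s_1$.

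First take $d_1=d_0$ and $\omega=Md^{3/4}$ with $M$ large. Then $\ell=k/(4d)\ge C_0ks/d$, so Lemma \ref{noloc} shows that $u(x)-u(y)\le Md^{3/4}$ for $d\le d_0$.

Next take $d_1$ with $C_0Md_1^{1/4}\le\frac34$, and $\omega=M'(d-d^{3/2})$ with $M'$ large. Then $\ell\ge\frac34kd^{-1/2}\ge C_0ks/d$, and the lemma gives $u(x)-u(y)\le M'd$ for $d\le d_1$.
\end{proof}

\subsection{A Hopf lemma}

For $L>1$ define $\omega_L$ by $\sinh\frac{\omega_L(d)}2=L\sinh\frac d2$. Then $\omega_L(d)>d$ for $d>0$, $\omega_L'(0)=L$, and
\begin{equation}\label{omega}
\omega_L'=\frac{\tanh(\omega_L/2)}{\tanh(d/2)},\qquad\omega_L''=-\tfrac12(\omega_L'^2-1)\tanh\frac{\omega_L}2 .
\end{equation}

\begin{prop}\label{hopf}
Suppose that $u(x)-u(y)<\omega_L(d(x,y))$ for all $x\ne y$ in $\B$. Then there are $c_0,d_0>0$ such that $u(x)-u(y)\le\omega_L(d)-c_0d$ whenever $d=d(x,y)\le d_0$.
\end{prop}

\begin{proof}
Let $d_0$ be small and $0<\delta<d_0$. Constants $C$ will be independent of both. Put
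\[
\omega(d)=\omega_L(d)-\delta(d_0d+d^2).
\]
By \eqref{bdry} and Proposition \ref{lip}, the inequality $u(x)-u(y)\le\omega(d)$ holds for $d\le d_0$ unless $x$ and $y$ lie in a fixed compact subset of $\B$. By compactness we can choose $\delta$ so that it holds whenever $d=d_0$. We claim that it holds for all $d\le d_0$.

If not, $u(x)-u(y)-\omega(d)$ has a positive maximum at a pair with $0<d<d_0$, and there $\omega(d)<s<\omega_L(d)$. In \eqref{two}, replace $\xi$ by $e^{s/2}\xi$ and $\eta$ by $e^{-s/2}(-\eta_1,\eta')$. Let $\hat P=e^sP$, and let $\hat Q$ be $e^{-s}Q$ conjugated by the reflection of the first coordinate. We get
\begin{equation}\label{XY}
\<(\hat P-G_+)\xi,\xi\>-\<(\hat Q-G_-)\eta,\eta\>\le\frac k{\sinh d}|\xi'-\eta'|^2+\ell(\xi_1-\eta_1)^2 .
\end{equation}
Here $G_\pm=\operatorname{diag}(\gamma_\pm,\alpha_\pm,\dots,\alpha_\pm)\pm\ep e^{\pm s}I$, with
\[
\gamma_\pm=me^{\pm s}\mp\ell(1+e^{\pm s}),\qquad\alpha_\pm=\pm k\,\frac{e^{\pm s}\cosh d-1}{\sinh d}-(m+1)e^{\pm s}.
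\]
With $U'=e^{-u(x)-u(y)}U$, we have $p=\lambda(\hat P)\in\overline{U'}$ and $q=\lambda(\hat Q)\notin U'$.

Put $K=\tanh\frac s2/\tanh\frac d2$. A computation gives
\begin{align*}
\alpha_+-\alpha_-&=(K-k)(k-K^{-1})\sinh s,\\
\gamma_--\gamma_+&=2(1+\cosh s)\big(\ell-m\tanh\tfrac s2\big).
\end{align*}
By \eqref{omega}, $K-k\le3\delta d_0$ and $\ell-m\tanh\frac s2\ge2\delta$. Moreover $k$ and $s/d$ both equal $L+O(d_0)$, and $0<\ell\le Cd_0$. Let $\bar\lambda=\frac12(L^2-1)>0$. For small $\ep$ we conclude that
\begin{equation}\label{G}
G_--G_+\ge7\delta\,e_1\otimes e_1-\rho I,\quad\rho:=C\delta d_0d,\qquad|G_\pm-\bar\lambda I|\le Cd_0 .
\end{equation}
Taking $\xi=\eta$ in \eqref{XY}, we find
\begin{equation}\label{gain}
\hat Q-\hat P\ge7\delta\,e_1\otimes e_1-\rho I .
\end{equation}

\emph{Cases {\rm(a)} and {\rm(b)}.} In case (a), $e^{2u(y)}\lambda(Q)\le\lambda(A[v](y))$, and the right side lies in a fixed compact subset of $\{f=1\}$. In case (b), $\hat P\ge-CI$ and $\hat Q\le CI$, so both matrices are bounded by \eqref{gain}. In either case Lemma \ref{ell} gives $7\delta\le C\rho$, which is false for small $d_0$.

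\emph{Case {\rm(c)}.} Let $\nu=\bar\lambda/100$ and $W=[\bar\lambda-9\nu,\bar\lambda+9\nu]$. By \eqref{gain}, $q_i\ge p_i-\rho$ for all $i$. We show that this loss occurs only in $W$, and that $W$ also contains a gain of order $\delta$.

Take $\eta=\theta\xi$ in \eqref{XY}, with $\theta^2=1\pm d\sqrt{d_0}$. By \eqref{G},
\[
\theta^2(q_i-\bar\lambda)\ge p_i-\bar\lambda-Cdd_0 .
\]
For the appropriate sign this reads $\theta^2(q_i-p_i)\ge d\sqrt{d_0}\,|p_i-\bar\lambda|-Cdd_0$. So, for small $d_0$,
\begin{equation}\label{outside}
q_i\ge p_i\qquad\text{if }p_i\notin W .
\end{equation}

By \eqref{XY} with $\xi'=\eta'$, Lemma \ref{ricc} applies to $X=\hat P-G_+$, $Y=\hat Q-G_-$ and $e=e_1$. It yields a matrix $Z$ and a vector $w$. Put $Z_\tau=Z+G_++\tau e_1\otimes e_1$ for $0\le\tau\le7\delta$. Then
\[
\hat P\le Z_0,\qquad Z_{7\delta}\le\hat Q+\rho I,\qquad|(Z_\tau-\bar\lambda I)w|\le2\nu .
\]
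Hence the component of $e_1$ in the spectral subspace $\{|Z_\tau-\bar\lambda I|>8\nu\}$ has length at most $\frac14+\frac14$.

Choose $\chi\in C^1(\R)$ with $0\le\chi'\le1$, $\chi'=1$ on $[\bar\lambda-8\nu,\bar\lambda+8\nu]$, and $\chi'=0$ outside $W$. Then $\frac d{d\tau}\tr\chi(Z_\tau)=\<\chi'(Z_\tau)e_1,e_1\>\ge\frac34$, and so
\[
\sum_i\big(\chi(q_i+\rho)-\chi(p_i)\big)\ge5\delta .
\]
Thus for some $j$ and $\mu$ we have $[\mu,\mu+5\delta/n]\subset[p_j,q_j+\rho]\cap W$.

Starting from $p$, raise coordinate $j$ to $\mu$. Then, for each $i\ne j$ with $p_i\in W$, lower coordinate $i$ by $\rho$ while raising coordinate $j$ by $\Lambda\rho$. By Lemma \ref{exch} the result lies in $\overline{U'}$. For small $d_0$ we have $n\Lambda\rho<5\delta/n$. By \eqref{outside}, the result is then at most $q$ in every coordinate, and strictly less in coordinate $j$. So $q\in U'$, a contradiction.
\end{proof}

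\subsection{A strong maximum principle}

Call the sphere $\partial B_r(z)$ \emph{good} if $v_{z,r}\le v$ in $B_r(z)$, or equivalently if $v\le v_{z,r}$ outside $B_r(z)$. Otherwise call it \emph{bad}. Call it \emph{symmetric} if $v_{z,r}\equiv v$. A \emph{contact point} of a good sphere is a point of the open ball where $v_{z,r}=v$; the center is allowed.

\begin{prop}\label{smp}
Let $r(z)$ be smooth and positive near $z_0$, with $|\nabla r|\le1$. Suppose that $\partial B_{r(z)}(z)$ is good for all $z$ near $z_0$. If $\partial B_{r(z_0)}(z_0)$ has a contact point, then it is symmetric.
\end{prop}

\begin{proof}
Write $B=B_{r(z_0)}(z_0)$, $w=v_{z_0,r(z_0)}$ and $\phi_z=\iota_{z,r(z)}\circ\iota_{z_0,r(z_0)}$. On each compact subset of $B$, the hypothesis gives $w\le v^{\phi_z}$ for $z$ near $z_0$.

At $x=z_0+\tau r(z_0)e$, with $|e|=1$ and $0\le\tau<1$, the $z$-derivative of $\phi_z(x)$ at $z_0$ is $(1-\tau^2)I+2\tau e\otimes(\tau e+\nabla r)$. Its determinant is
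\[
(1-\tau^2)^{n-1}(1+\tau^2+2\tau e\cdot\nabla r)>0 .
\]
So $(x,z)\mapsto(x,\phi_z(x))$ is a local diffeomorphism near $B\times\{z_0\}$.

The contact set is closed in $B$. Suppose that it is not all of $B$. Then some closed ball $\overline{B_R(x_1)}\subset B$ meets it in exactly one point $x_2$, with $|x_2-x_1|=R$. Fix a small $\delta<R/2$. For $\mu$ large and then $\ep$ small, let $h=e^{-\mu|x-x_1|^2}-e^{-\mu R^2}$ and consider
\[
\ln w(x)-\ln v^{\phi_z}(x)-|z-z_0|^2+\ep h(x)\qquad\text{on }\overline{B_\delta(x_2)}\times\overline{B_\delta(z_0)} .
\]
This function vanishes at $(x_2,z_0)$. It is negative on the boundary, because $h<0$ at all other contact points. So it has a nonnegative interior maximum at some $(\bar x,\bar z)$. Put $\tilde v=v^{\phi_{\bar z}}$ and $E=e^{-\mu|\bar x-x_1|^2}$. Then
\begin{equation}\label{close}
0\le\ln\tilde v(\bar x)-\ln w(\bar x)\le\ep E .
\end{equation}

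Use $y=\phi_{\bar z}^{-1}\phi_z(x)$ as a variable in place of $z$. Then $\ln w(x)-\ln\tilde v(y)-\Phi(x,y)+\ep h(x)$ has a local maximum at $(\bar x,\bar x)$, where
\[
\Phi=|z-z_0|^2-\ln|(\phi_{\bar z}^{-1}\phi_z)'(x)| .
\]
The function $\Phi$ is constant on the diagonal, and its $C^2$ norm is bounded independently of $\mu$ and $\ep$. Theorem A therefore gives jets $(\pi-\ep\nabla h,X)$ of $\ln w$ and $(\pi,Y)$ of $\ln\tilde v$ with
\[
|\pi|\le C,\qquad X\le CI,\qquad Y\ge-CI,\qquad X+\ep\nabla^2h\le Y+\ep EI .
\]
Let $N(\pi)=\pi\otimes\pi-\frac12|\pi|^2I$, and set
\[
P=w(\bar x)^2\big(X+N(\pi-\ep\nabla h)\big),\qquad Q=\tilde v(\bar x)^2\big(Y+N(\pi)\big).
\]
Then $\lambda(Q)\notin U$. Also $\lambda(P)\in\overline U$; if $\bar x=z_0$ this uses Lemma \ref{remov}.

By \eqref{close} and $Y\ge-CI$, we have $Q\ge w(\bar x)^2(Y+N(\pi))-C\ep EI$. Hence, with $e$ the unit vector along $\bar x-x_1$,
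\[
Q-P\ge\ep E\,(C^{-1}\mu^2e\otimes e-C\mu I).
\]
Lemma \ref{ell} applies, through (i) in case (a) and through (ii) in cases (b) and (c). It gives $\mu^2\le C\mu$, which is false for large $\mu$.
\end{proof}

\section{Liouville Theorem}\label{liou}

As usual in the method of moving spheres, small spheres are good.

\begin{lemm}\label{start}
There is $r_*>0$ such that $\partial B_r(z)$ is good whenever $|z|\le1$ and $r<r_*$.
\end{lemm}

\begin{proof}
Let $M\ge1$ be a Lipschitz constant of $\ln v$ on $B_3(0)$, and let $R=|x-z|\ge r$. If $R\le1/M$, then
\[
\ln v(x)-\ln v(\iota_{z,r}x)\le MR(1-r^2/R^2)\le\ln(R^2/r^2).
\]
If $R\ge1/M$, then $v(x)\le CR^2$ by Proposition \ref{growth}, while $v_{z,r}(x)\ge R^2/(Cr^2)$.
\end{proof}

\begin{prop}\label{key}
An open ball that contains a bad sphere also contains a symmetric sphere.
\end{prop}

\begin{proof}
After a translation and a dilation, the ball is $\B$. Put
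\[
L(z,r)=\frac{1-|z|^2+r^2}{2r},
\]
so that $L(z,r)>1$ if and only if $|z|<|1-r|$. If $|x-z|>r$, $y=\iota_{z,r}x$ and $J=|x-z|^2/r^2$, then
\[
\varrho(y)J^{1/2}-\varrho(x)J^{-1/2}=L(z,r)|x-y| .
\]
For $x,y\in\B$ we have $|x-y|=2\sqrt{\varrho(x)\varrho(y)}\sinh\frac d2$. The identity then becomes $J\varrho(y)/\varrho(x)=e^{\omega_{L(z,r)}(d)}$, that is,
\begin{equation}\label{dict}
\ln v(x)-\ln v_{z,r}(x)=u(x)-u(y)-\omega_{L(z,r)}(d(x,y)).
\end{equation}

Conversely, let $x\ne y$ in $\B$ and $L>1$ be given. The number $J=e^{\omega_L(d)}\varrho(x)/\varrho(y)$ exceeds $1$. So there is an inversion, with center $z=(Jy-x)/(J-1)$, such that $y=\iota_{z,r}x$ and $|x-z|^2=Jr^2$. It satisfies $L(z,r)=L$. Since $x\in\B$ lies outside $B_r(z)$, this forces $|z|+r<1$.

Now let $L$ be the supremum of $L(z,r)$ over the bad spheres in $\B$. By Lemma \ref{start}, $1<L<\infty$. The spheres in $\B$ with $L(z,r)=L$ are those of radius
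\[
r(z)=L-\sqrt{L^2-1+|z|^2},\qquad z\in\B .
\]
They are limits of smaller, good spheres, and so are good. Since $|\nabla r|<1$, by Proposition \ref{smp} it suffices to show that one of them has a contact point. Suppose that none does. By \eqref{dict}, the hypothesis of Proposition \ref{hopf} holds.

Take bad spheres with $L_j=L(z_j,r_j)\to L$, and points $y_j\in B_{r_j}(z_j)\setminus\{z_j\}$ with $v_{z_j,r_j}(y_j)>v(y_j)$. Since $r_j\ge r_*$, along a subsequence the spheres converge to some $\partial B_{r(z)}(z)\subset\B$, and $y_j\to y$. If $y$ were in the open ball $B_{r(z)}(z)$, it would be a contact point; for $y=z$ this follows from the definition of $\alpha$. So $y$ lies on the sphere.

Put $x_j=\iota_{z_j,r_j}y_j$. Then $d_j=d(x_j,y_j)\to0$, and by \eqref{dict} and Proposition \ref{hopf},
\[
\omega_{L_j}(d_j)<u(x_j)-u(y_j)\le\omega_L(d_j)-c_0d_j .
\]
Dividing by $d_j$ and passing to the limit gives $L\le L-c_0$, a contradiction.
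\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If every sphere is good, then $v(x)\le Jv(y)$ for all $x\ne y$ and all $J>1$, so $v$ is constant. Otherwise Proposition \ref{key} provides a symmetric sphere, and hence $v(x)/|x|^2\to\alpha>0$ at infinity.

Let $\bar x$ be the center of mass of the measure $v^{-n-1}dx$. There are constants $m_0,\mu>0$ such that
\[
\mathcal I(z,r):=\int_{\R^n}\frac{|x-z|^2-r^2}{v^{n+1}}\,dx=m_0\big(R(z)^2-r^2\big),
\]
where $R(z)^2=|z-\bar x|^2+\mu^2$. Changing variables by $\iota_{z,r}$ inside $B_r(z)$, we also have
\begin{equation}\label{mom}
\mathcal I(z,r)=\int_{|x-z|>r}(|x-z|^2-r^2)\big(v^{-n-1}-v_{z,r}^{-n-1}\big)\,dx .
\end{equation}
So every symmetric sphere satisfies $r=R(z)$.

Since $R$ is $1$-Lipschitz, the open ball $B_{R(z)}(z)$ contains no symmetric sphere. By Proposition \ref{key} all spheres in it are good, and by continuity so is its boundary. For $r=R(z)$, the integrand in \eqref{mom} is therefore nonnegative, and its integral is zero. Hence $v\equiv v_{z,R(z)}$. Evaluating at $z$ gives
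\[
v(z)=\alpha R(z)^2=\alpha\,(|z-\bar x|^2+\mu^2)\qquad\text{for all }z .
\]
In both cases $v$ has the form \eqref{bubble}, and the equation gives $f(2ab\one)=1$.
\end{proof}

\section{Counterexamples}\label{exam}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since \eqref{KO} fails, $\psi$ is finite everywhere. Define $\psi(0)$ by the same formula; it is positive because $c>0$. By \eqref{C}, $f(\psi(t),-t,\dots,-t)=1$, and $\psi$ is locally Lipschitz on $[0,\infty)$ by the Lipschitz implicit function theorem. Solve
\[
vv''=t+\psi(t),\qquad t=\tfrac12v'^2,\qquad v(0)=1,\quad v'(0)=0 .
\]
The eigenvalues of $A[v(x_1)]$ are $(\psi(t),-t,\dots,-t)$, so the equation holds wherever $v$ is defined.

The solution is even and strictly convex. For $x_1>0$ it is a constant multiple of $V(t)=\exp\int_1^t(s+\psi(s))^{-1}ds$, and $dx_1=dv/\sqrt{2t}$. If the maximal interval were bounded, then $t\to\infty$ at its end and $\int^\infty t^{-1/2}dV<\infty$. Integration by parts would then give \eqref{KO}.
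\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Write $n=2N-1$ with $N\ge4$. By stereographic projection it suffices to work on the unit sphere $\mathbb S^n\subset\mathbb C^N$, where
\[
A[v]=v\nabla^2v+\tfrac12(v^2-|\nabla v|^2)I .
\]
Let $z\cdot z=\sum z_j^2$. For small $\ep>0$ put
\[
\tau=|z\cdot z|,\qquad w(\tau)=(1+\tau)(1+\ep\tau^2),\qquad v=\sqrt{w(\tau)} .
\]
The set $S=\{\tau=0\}$ is a submanifold of codimension two, with normal space $\mathbb C\bar z$ at $z$. The function $v$ is Lipschitz and is smooth off $S$. It satisfies $v=1$ on $S$ and $v\ge1+C^{-1}\operatorname{dist}(\cdot,S)$, so it is not $C^1$.

\emph{Step 1: the eigenvalues off $S$.} Write $\tau=\cos\theta$ with $0\le\theta<\pi/2$. Using the symmetry group $O(N)\times U(1)$, we may take $z=(\cos\frac\theta2,i\sin\frac\theta2,0,\dots,0)$. For tangent vectors $\xi$ at this point,
\[
\nabla^2\tau(\xi,\xi)=2\operatorname{Re}(\xi\cdot\xi)+\frac4\tau\big(\operatorname{Im}(z\cdot\xi)\big)^2-2\tau|\xi|^2,\qquad|\nabla\tau|^2=4(1-\tau^2).
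\]
The eigenvalues of $\nabla^2\tau$ are as follows.
\begin{itemize}
\item On the plane spanned by $ie_1$ and $e_2$, they are $2(\sin^2\theta\pm\sin\theta)/\tau$.
\item On $e_j$ and $ie_j$ with $j\ge3$, they are $2(1-\tau)$ and $-2(1+\tau)$ respectively.
\item In the remaining direction, which contains $\nabla\tau$, the eigenvalue is $-4\tau$.
\end{itemize}
With $D=\frac w2-\frac{(1-\tau^2)w'^2}{2w}$, the eigenvalues of $A[v]$ are therefore
\begin{gather*}
\mu_\pm=D+w'\,\frac{\sin^2\theta\pm\sin\theta}\tau,\qquad\mu_0=D+(1-\tau)w',\qquad\mu_1=D-(1+\tau)w',\\
\mu_2=D+(1-\tau^2)\Big(2w''-\frac{w'^2}w\Big)-2\tau w' .
\end{gather*}
Here $\mu_0$ and $\mu_1$ have multiplicity $N-2$ each.

For $\ep=0$ we get $\mu_\pm=\tan(\frac\pi4\pm\frac\theta2)$, $\mu_0=1$ and $\mu_1=\mu_2=-1$, and the trace is $2/\tau-1$. Since $w'-1=\ep\tau(2+3\tau)$, each eigenvalue differs from its value at $\ep=0$ by a smooth function of $\theta\in[0,\frac\pi2]$ with $C^1$ norm $O(\ep)$. The same holds for the trace as a function of $\tau\in[0,1]$. Explicitly,
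\[
\mu_0=1+\ep\tau^2-\frac{2\ep^2\tau^2(1-\tau)(1+\tau)^2}{1+\ep\tau^2}.
\]
Fixing $\ep$ small, we obtain the following.
\begin{itemize}
\item $\mu_1,\mu_2<0$.
\item $\mu_\pm=\mu_0=1+\ep$ at $\tau=1$, and $d\mu_+/d\theta>0>d\mu_-/d\theta$ on $[0,\frac\pi2)$.
\item $d\mu_0/d\tau>0$ on $(0,1]$, and $\mu_0\to1$ as $\tau\to0$.
\item The trace $\Sigma(\tau)$ is positive, $\Sigma'<0$ on $(0,1]$, and $\Sigma\to\infty$ as $\tau\to0$.
\end{itemize}

\emph{Step 2: the function $f$.} Define $\chi\in C^1(\R)$ by $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[1+\ep,\infty)$, and $\chi(1+\ep t)=3t^2-2t^3$ for $0\le t\le1$. Put
\[
\Xi(\lambda)=\sigma_3\big(\chi(\lambda_1),\dots,\chi(\lambda_n)\big).
\]
This function is $C^1$, symmetric, bounded, and nondecreasing in each variable. It vanishes unless at least three of the $\lambda_i$ exceed $1$. Along the solution it equals
\[
\Xi_0(\tau)=\sigma_3\big(1,\chi(\mu_0),\dots,\chi(\mu_0),\chi(\mu_-)\big),
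\]
with $N-2\ge2$ copies of $\chi(\mu_0)$. So $\Xi_0>0$ on $(0,1]$, and $\Xi_0\to0$ as $\tau\to0$.

Moreover $\Xi_0\in C^1((0,1])$ and $\Xi_0'>0$. For $\tau<1$, positivity comes from $\mu_0$. At $\tau=1$ it comes from $\mu_-$: for small $\theta\ge0$, the function $1-\chi(\mu_-)$ is smooth in $\theta$ and equals $c_1\theta^2+O(\theta^3)$ with $c_1>0$.

Hence $\Xi_0=G(\Sigma)$ for a $C^1$ function $G$ on $[\Sigma(1),\infty)$ with $G>0$ and $G'<0$. Extend $G$ to $(0,\infty)$, keeping these properties, so that $G(0+)=\infty$. Then
\[
f(\lambda)=\exp\big(\Xi(\lambda)-G(\sigma_1(\lambda))\big),\qquad\lambda\in\Gamma_1,
\]
satisfies \eqref{LNhyp}, and $f(\lambda(A[v]))=1$ off $S$.

\emph{Step 3: the viscosity conditions on $S$.} No $C^2$ function touches $v$ from above at a point of $S$. Let $\varphi$ touch $v$ from below at $z\in S$. Then $\varphi|_S$ has the local maximum $1$ at $z$, so $\nabla\varphi(z)=\zeta\bar z$ for some $\zeta\in\mathbb C$.

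Let $\gamma$ be a curve in $S$ through $z$, with unit velocity $\xi$ at $z$. Differentiating $\gamma\cdot\gamma=0$ twice gives $|z\cdot\ddot\gamma|=|\xi\cdot\xi|\le1$. Since $(\varphi\circ\gamma)''\le0$ at $z$, it follows that $\nabla^2\varphi(\xi,\xi)\le|\zeta|$. Thus
\[
\<A[\varphi]\xi,\xi\>\le|\zeta|+\tfrac12(1-|\zeta|^2)\le1 .
\]
This holds on $T_zS$, which has dimension $n-2$. So at most two eigenvalues of $A[\varphi](z)$ exceed $1$, and $\Xi$ vanishes there. As $G>0$, we conclude that $\lambda(A[\varphi](z))\notin U$. Hence $v$ is a viscosity solution.
\end{proof}

\appendix
\section{Three Algebraic Lemmas}\label{app}

Inequalities between vectors are understood coordinatewise.

\begin{lemm}\label{ell}
Let $M>0$, and let $\mathcal K\subset\{f=1\}$ be compact. There is a constant $C$ with the following property. Suppose that $\lambda(P)\in\overline U$, $\lambda(Q)\notin U$ and $Q-P\ge-\ep I$, where $0<\ep<1/C$. Suppose also that either
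\begin{enumerate}
\item[(i)] $\lambda(Q)\le\kappa$ for some $\kappa\in\mathcal K$, or
\item[(ii)] \eqref{C} holds, $P\le MI$ and $Q\ge-MI$.
\end{enumerate}
Then $Q-P\le C\ep I$.
\end{lemm}

\begin{proof}
Let $p=\lambda(P)$ and $q=\lambda(Q)$, so that $p\le q+\ep\one$. If $\kappa$ ranges over a compact subset of $\Gamma$ and $f(\kappa)\le1$, there is $C_1$ such that $f(\kappa+\ep\one-C_1\ep e_i)<1$ for all $i$ and all small $\ep$. Therefore $p\le\kappa+\ep\one$ implies $\kappa\le p+C_1\ep\one$. In case (i) this gives $q\le p+C_1\ep\one$.

In case (ii) put $\kappa_i=\min(q_i,M+1)$. Then $\kappa\notin U$ and $p\le\kappa+\ep\one$. So $\kappa+\ep\one$ lies in $\overline U\cap[-M,M+2]^n$, a compact subset of $\Gamma$. For small $\ep$ the previous argument gives $\kappa\le p+C_1\ep\one<(M+1)\one$, and hence $\kappa=q$.

In both cases $\tr(Q-P)\le nC_1\ep$. Together with $Q-P\ge-\ep I$, this proves the claim.
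\end{proof}

\begin{lemm}\label{exch}
Assume \eqref{C} and \eqref{H}, and let $U'$ be a positive multiple of $U$. A segment that starts in $\overline{U'}$, has direction $\Lambda e_j-e_i$, and lies in $\{0<\lambda_i<2\lambda_j<4\lambda_i\}$ stays in $\overline{U'}$.
\end{lemm}

\begin{proof}
By scaling we may take $U'=U$. The segment could leave $\overline U$ only at a point of $\{f=1\}$. Near such a point, \eqref{H} shows that $f$ is nondecreasing in the direction $\Lambda e_j-e_i$.
\end{proof}

The last lemma is proved by a one-directional version of the sup-convolution of Lasry and Lions \cite{LaL}.

\begin{lemm}\label{ricc}
Let $X,Y$ be symmetric $n\times n$ matrices, $e$ a unit vector, and $0<32n\pi\ell\le\nu$. Suppose that
\[
\<X(\eta+\zeta e),\eta+\zeta e\>-\ell\zeta^2\le\<Y\eta,\eta\>\qquad\text{for all }\eta\in\R^n,\ \zeta\in\R .
\]
Then there are a symmetric matrix $Z$ and a vector $w$ with
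\[
X\le Z\le Y,\qquad|w|\le1,\qquad|w-e|\le\tfrac14,\qquad|Zw|\le\nu .
\]
\end{lemm}

\begin{proof}
Taking $\eta=0$ shows that $\<Xe,e\>\le\ell$. For $0<\tau<1$ let
\[
Z_\tau=X+\frac{\tau\,Xe\otimes Xe}{\ell-\tau\<Xe,e\>} .
\]
Then $\<Z_\tau\eta,\eta\>=\sup_\zeta\big(\<X(\eta+\zeta e),\eta+\zeta e\>-\ell\zeta^2/\tau\big)$, so $X\le Z_\tau\le Y$. Also $\frac d{d\tau}Z_\tau=\ell^{-1}Z_\tau e\otimes Z_\tau e$, whence
\[
\frac d{d\tau}\tr\arctan\frac{Z_\tau}\nu=\frac\nu\ell\,\big\<Z_\tau^2(\nu^2I+Z_\tau^2)^{-1}e,e\big\>.
\]
The trace on the left increases by at most $n\pi$ over $(0,1)$. So for some $\tau$ the inner product is at most $n\pi\ell/\nu\le\frac1{32}$. Take $Z=Z_\tau$, and let $w$ be the projection of $e$ onto the spectral subspace $\{|Z|\le\nu\}$. Then $\frac12|e-w|^2\le\frac1{32}$.
\end{proof}

\end{document}
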